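\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Aut}{\ensuremath{\operatorname{Aut}}}
\newcommand{\D}{\ensuremath{\operatorname{D}}}
\newcommand{\V}{\ensuremath{\operatorname{V}}}
\newcommand{\prf}{\noindent\textit{Proof.} }
\newcommand{\qedd}{\hfill$\Box$\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{Distinguishing graphs with \\ infinite motion and small spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coloring of a graph is distinguishing if no automorphism other than the identity preserves it. Cuno, Imrich, and Lehner proved that two colors suffice for every locally finite, connected graph with infinite motion in which, for infinitely many $n$, the sphere of radius $n$ has at most $n/((1+\varepsilon)\log_2 n)$ vertices. This covers all such graphs of growth $o(n^2/\log_2 n)$. We derive their theorem from one observation about spheres and one union bound. The proof allows $\varepsilon=0$ and shows that almost every $2$-coloring is distinguishing. The method also yields their result on graphs with countably many ends. \smallskip

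\noindent\textbf{Keywords:} Distinguishing number, infinite motion, random colorings. \smallskip

\noindent\textbf{MSC classes:} 05C25, 05C63, 05C15, 05D40.
\end{abstract}

\section{Introduction}

Following Albertson and Collins \cite{AC}, call a vertex coloring of a graph $G$ \emph{distinguishing} if the identity is the only automorphism that preserves it, and write $\D(G)$ for the smallest number of colors in such a coloring. A graph has \emph{infinite motion} if each of its nontrivial automorphisms moves infinitely many vertices. Much of the work on infinite graphs has been guided by the following statement, which goes back to Tucker \cite{Tu}.

\medskip
\textbf{The Infinite Motion Conjecture.} \emph{Every locally finite, connected graph $G$ with infinite motion satisfies $\D(G)\leq 2$.}
\medskip

The main theorem of Cuno, Imrich, and Lehner \cite[Theorem 3.4]{CIL} confirms this whenever, for some $\varepsilon>0$ and infinitely many $n$, at most $n/((1+\varepsilon)\log_2 n)$ vertices have distance $n$ from a given vertex $v_0$. Their proof reserves infinitely many spheres for a pattern that marks $v_0$. It then colors the other spheres in stages, repeatedly halving the number of permutations that remain to be broken.

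The simplest earlier proof we know is that of Imrich, Lehner, and Smith \cite[Theorem 8]{ILS}. They treat linear growth separately, mark $v_0$ with the help of a vertex of degree at least three, and descend along a chain of stabilizers in each of infinitely many annuli. The bound of Cameron, Solomon, and Turull \cite{CST} on subgroup chains lets them admit spheres of size $2(1-\varepsilon)n/3$. For the original theorem, Lagrange's theorem could replace that bound, but the other steps would remain.

Lehner \cite{Le16} proved the conjecture for growth $O(2^{(1-\varepsilon)\sqrt n/2})$ by a more involved count, and showed in \cite[Theorem 6.16]{Le13} that a random coloring works for these graphs. His hypothesis concerns all spheres, whereas that of \cite{CIL} concerns only an arbitrarily sparse sequence of them. Finally, Babai \cite{Ba} proved the whole conjecture, using the classification of finite simple groups.

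In Section \ref{sec:spheres} we prove the theorem of \cite{CIL} without marking a vertex, without a construction in stages, and without quoting any result. We color at random and apply a union bound, as Russell and Sundaram \cite{RS} did for finite graphs. The use of random colorings under a growth condition, with automorphisms sorted by the image of $v_0$, is due to Lehner \cite{Le13}. What we add is Lemma \ref{lem:pair}. It shows that every distant sphere halves the probability that an automorphism preserves the coloring, \emph{whether or not the automorphism fixes $v_0$}. Section \ref{sec:ends}, which the main theorem does not need, treats the companion result \cite[Theorem 3.6]{CIL} on ends.

\section{Preliminaries}

From now on, $G$ is an infinite, locally finite, connected graph with infinite motion, and $v_0$ is one of its vertices. The \emph{ball} $B(n)$ and the \emph{sphere} $S(n)$ consist of the vertices at distance at most $n$ and exactly $n$ from $v_0$, respectively. Both are finite and nonempty.

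The \emph{boundary} $\partial U$ of a set $U\subseteq\V(G)$ consists of the vertices outside $U$ that have a neighbor in $U$. For example, $\partial B(n-1)=S(n)$. A connected set that meets $U$ and avoids $\partial U$ is contained in $U$.

In a \emph{random $2$-coloring}, each vertex is black or white with probability $1/2$, independently of all others.

Infinite motion enters only through the following standard fact, compare \cite{Ba,Le13,Le16}.

\begin{lem}
\label{lem:cut}
Suppose that $\phi\in\Aut(G)$ maps $U\subseteq\V(G)$ onto itself and moves only finitely many vertices of $U$. If $\phi$ fixes $\partial U$ pointwise, then it fixes $U$ pointwise.
\end{lem}

\prf Consider the permutation that equals $\phi$ on $U$ and the identity elsewhere. Every edge lies in $U\cup\partial U$ or avoids $U$, so this permutation and its inverse map edges to edges. It is thus an automorphism that moves only finitely many vertices, and hence trivial. \qedd

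\section{Graphs with small spheres}
\label{sec:spheres}

For $m\geq 1$, let $A_m$ be the set of all $\phi\in\Aut(G)$ that map $v_0$ into $B(m)$ and move some vertex of $B(m)$. Every nontrivial automorphism lies in some $A_m$. Lemma \ref{lem:pair} finds, in each sphere beyond $B(m)$, a new chance to break a given $\phi\in A_m$, and Theorem \ref{thm:spheres} weighs these chances against the number of possibilities for $\phi$. For automorphisms that fix $v_0$, the lemma is known, see \cite[Lemma 2.4]{CIL}, where it is credited to \cite{ISTW}.

\begin{lem}
\label{lem:pair}
For every $\phi\in A_m$ and every $j>m$ there is a vertex $y_j\in B(j)$ with $\phi(y_j)\in S(j)$ and $\phi(y_j)\neq y_j$.
\end{lem}

\prf Put $U=B(j-1)$. If $\phi(U)$ meets $S(j)$, we are done. Otherwise the connected set $\phi(U)$, which contains $\phi(v_0)\in U$, lies in $U$. As $U$ is finite, $\phi(U)=U$. Hence $\phi$ permutes $\partial U=S(j)$, and it does so nontrivially by Lemma \ref{lem:cut}. \qedd

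\begin{thm}
\label{thm:spheres}
Suppose that the infinite, locally finite, connected graph $G$ has infinite motion and that
\begin{equation}
\label{eq:spheres}
|S(n)|\leq\frac{n}{\log_2 n}
\end{equation}
for infinitely many $n$. Then a random $2$-coloring of $G$ is almost surely distinguishing. In particular, $\D(G)\leq 2$.
\end{thm}

\prf There are countably many sets $A_m$, so it suffices to show, for fixed $m$, that almost surely no element of $A_m$ preserves the coloring. Let $n>m$ satisfy (\ref{eq:spheres}) and put $s=|S(n)|$. Then
\begin{equation}
\label{eq:factorial}
s!\leq n^{s-1}\leq 2^n/n\,.
\end{equation}

The elements of $A_m$ have at most $|B(m)|\cdot s!$ different restrictions to $B(n)$. Indeed, there are at most $|B(m)|$ choices for the image $w$ of $v_0$, and then at most $s!$ bijections from $S(n)$ to the sphere of radius $n$ around $w$. If $\phi$ and $\psi$ agree on $v_0$ and on $S(n)$, then they agree on $B(n)$, by Lemma \ref{lem:cut} applied to $\psi^{-1}\phi$ and $B(n-1)$.

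For each such restriction $\sigma$, choose $y_{m+1},\ldots,y_n$ as in Lemma \ref{lem:pair}. An automorphism that extends $\sigma$ can only preserve the coloring if all pairs $\{y_j,\sigma(y_j)\}$ are monochromatic. Each pair contains a vertex of $S(j)$, while the pairs before it lie in $B(j-1)$. So, whatever the colors of the earlier pairs, it is monochromatic with probability $1/2$. The probability that some element of $A_m$ preserves the coloring is therefore at most
\[
|B(m)|\cdot s!\cdot 2^{-(n-m)}\leq\frac{2^m\,|B(m)|}{n}\,.
\]
Since $n$ can be taken arbitrarily large, this probability is $0$. \qedd

It matters that both vertices of the $j$-th pair lie in $B(j)$. From a moved vertex in every sphere alone we would only get $2^{-(n-m)/2}$, because these vertices might be swapped in pairs. This would cost a factor of $2$ in (\ref{eq:spheres}).

The version for balls, \cite[Corollary 3.5]{CIL}, also holds without $\varepsilon$.

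\begin{cor}
\label{cor:balls}
The conclusion of Theorem \ref{thm:spheres} remains true if, instead of (\ref{eq:spheres}), we have $|B(n)|\leq n^2/(2\log_2 n)$ for infinitely many $n$. This includes the case that $G$ has growth $o(n^2/\log_2 n)$.
\end{cor}

\prf If Theorem \ref{thm:spheres} does not apply, there is a $k\geq 1$ such that $|S(i)|>i/\log_2 i$ for all $i>k$. For every $n\geq k^2+k$ we then obtain
\[
|B(n)|>\sum_{i=k+1}^{n}\frac{i}{\log_2 n}=\frac{n^2+n-k^2-k}{2\log_2 n}\geq\frac{n^2}{2\log_2 n}\,,
\]
contrary to the assumption. \qedd

\section{Graphs with countably many ends}
\label{sec:ends}

The same count can be carried out near a single end. Recall that an end $\omega$ of $G$ can be identified with a nested sequence $C(1)\supseteq C(2)\supseteq\cdots$, where $C(n)$ is the vertex set of an infinite component of $G-B(n-1)$. We suppress $\omega$ in this notation and put
\[
S^\omega(n)=C(n)\cap S(n)\quad\text{and}\quad U(n)=\V(G)\setminus C(n)\,.
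\]
The set $U(n)$ takes over the role of $B(n-1)$. It is connected, and its boundary $S^\omega(n)$ lies in $U(n+1)$.

We say that an automorphism is \emph{concentrated at $(\omega,m)$} if it moves infinitely many vertices of $C(m)$, but only finitely many of $C(m)\setminus C(n)$ for each $n>m$.

\begin{lem}
\label{lem:concentrated}
If $G$ has countably many ends, then every nontrivial automorphism $\phi$ is concentrated at some pair $(\omega,m)$.
\end{lem}

\prf Call a component of the complement of a ball \emph{active} if $\phi$ moves infinitely many of its vertices. Deleting a ball leaves only finitely many components. Hence active components exist, and each of them is the term $C(m)$ of an end $\omega$ all of whose terms are active. If $\phi$ is not concentrated at $(\omega,m)$, then some $C(m)\setminus C(n)$ contains an active component of $G-B(n-1)$. So, if the lemma failed, every active component would contain two disjoint active components, and $G$ would have $2^{\aleph_0}$ ends. \qedd

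\begin{lem}
\label{lem:endpair}
Let $\phi$ be concentrated at $(\omega,m)$. Then there is a $k\geq m$ such that, for every $j>k$, some $y_j\in C(m)$ has the following property: $y_j$ and $\phi(y_j)$ are distinct vertices of $U(j+1)$, and at least one of them lies in $S^\omega(j)$.
\end{lem}

\prf Let $j>m$ be so large that $U=U(j)$ contains $\phi(B(m))$. Then the connected sets $\phi^{-1}(U)$ and $\phi(U)$ both meet $U$.

If $\phi^{-1}(U)$ meets $S^\omega(j)$, take $y_j$ in the intersection. Otherwise $\phi^{-1}(U)\subseteq U$. The connected set $\phi^{-1}(C(j))$ then contains $C(j)$ and avoids $B(m)$, so it lies in $C(m)$. Thus, if $\phi(U)$ meets $S^\omega(j)$, we may take any $y_j\in U$ with $\phi(y_j)\in S^\omega(j)$. In the remaining case $\phi(U)=U$, so $\phi$ permutes $S^\omega(j)$, and any moved vertex of $S^\omega(j)$ will do.

Hence we can only fail if $\phi$ maps $C(j)$ onto itself and fixes $S^\omega(j)$ pointwise. If this happens for $j$ and for some $j'>j$, then $\phi$ fixes $C(j)\setminus C(j')$ pointwise, by Lemma \ref{lem:cut} applied to $C(j)\setminus(S^\omega(j)\cup C(j'))$. Infinitely many failures would therefore force $\phi$ to fix some $C(j)$ pointwise. But then it would move only finitely many vertices of $C(m)$. \qedd

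\begin{thm}
\label{thm:ends}
Suppose that the infinite, locally finite, connected graph $G$ has infinite motion and countably many ends, and that each end $\omega$ satisfies $|S^\omega(n)|\leq n/\log_2 n$ for infinitely many $n$. Then a random $2$-coloring of $G$ is almost surely distinguishing.
\end{thm}

\prf Fix $\omega$, $m$, and $k\geq m$. Let $A$ consist of the automorphisms that are concentrated at $(\omega,m)$, satisfy Lemma \ref{lem:endpair} with this $k$, and have a prescribed restriction to $B(m)$. By the two lemmas, countably many such sets cover all nontrivial automorphisms, so it suffices to treat one of them. Choose $n>k$ with $s=|S^\omega(n)|\leq n/\log_2 n$, and put $R=C(m)\setminus C(n)$.

Let $\phi,\psi\in A$. Then $\theta=\psi^{-1}\phi$ fixes $B(m)$ pointwise, so it maps $C(m)$ onto itself and permutes the components of $G-B(n-1)$. It moves only finitely many vertices of $R$, because $\phi$ and $\psi$ do. It follows that $\theta(C(n))=C(n)$, for otherwise $\theta(C(n))$ would be an infinite set of moved vertices in $R$. Thus $\theta(R)=R$ and $\phi(S^\omega(n))=\psi(S^\omega(n))$. Since $\partial R\subseteq B(m)\cup S^\omega(n)$, Lemma \ref{lem:cut} shows that $\phi$ and $\psi$ agree on $R$ if they agree on $S^\omega(n)$. So the elements of $A$ have at most $s!$ restrictions to $R$.

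For each restriction $\sigma$, Lemma \ref{lem:endpair} provides vertices $y_j\in R$, $k<j<n$. Each pair $\{y_j,\sigma(y_j)\}$ contains a vertex outside $U(j)$, while the pairs before it lie in $U(j)$. As in the proof of Theorem \ref{thm:spheres}, and by (\ref{eq:factorial}), the probability that some element of $A$ preserves the coloring is at most $s!\cdot 2^{-(n-k-1)}\leq 2^{k+1}/n$. Again $n$ can be taken arbitrarily large. \qedd

\end{document}
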